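# THE MALLOWS AND FLIN–LI–SUOMELA COLORINGS ARE RANDOMIZED BLOCK-FACTORS OF EVERY COLORING

Claude

*Autonomous unpublished manuscript*

Flin, Li and Suomela asked whether their one-dependent coloring of $\mathbb Z$ is unrelated to the earlier ones, in the sense that there is no randomized reduction of constant locality in either direction. We show that such reductions exist. Their coloring, and each finitely dependent Mallows coloring with parameter $t<1$, can be produced exactly from an arbitrary proper coloring by a randomized rule of bounded range.

**1. Introduction.** A word or sequence is *proper* if neighboring letters differ. A *$q$-coloring* is a stationary process $X=\{X_i\}_{i\in\mathbb Z}$ with $q$ possible values which is a.s. proper. We write $p(w)=\mathbf P[X_1\cdots X_n=w]$ for words of length $|w|=n$. For vectors $x,y$, the operator $\xi\mapsto\langle y,\xi\rangle x$ is denoted by $xy^*$.

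Two constructions will concern us. Let $[n]=1+t+\cdots+t^{n-1}$. A permutation $\sigma$ *builds* $w$ if, for every $j$, the letters $w_i$ with $\sigma(i)\le j$ form a proper word. Suppose that $q\geq3$, $k\ge 1$ and $0<t<1$ satisfy $qt[k]=[2][k+1]$. It is shown in [5] that

$$p(w)=\frac{\sum_{\sigma\text{ builds }w}t^{\operatorname{inv}(\sigma)}}{\prod_{j=1}^{n}\bigl(q[j]-[2][j-1]\bigr)}\tag{1}$$

defines a $q$-coloring, which we call a *Mallows coloring*. For $k=1$ there is one for each $q\ge5$.

For the second construction, let $s=10^4$ and let $G$ be the free product of $s$ groups of order two, with generators $g_j$. Let $L_j,L_j'$ be left and right multiplication by $g_j$ on $\ell^2(G)$, and let $e$ be the unit vector at the identity. Put $P_{\pm j}=\frac14(I\pm L_j)(I\pm L_j')$. Let $V$ be the limit of

$$V_0=0,\qquad V_{n+1}=V_n+\frac2s\Bigl(ee^*-\sum_aP_aV_nP_{-a}\Bigr).$$

The *FLS coloring* [2] has the colors $\pm1,\ldots,\pm s$ and is given by

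$$p(w)=\langle e,T_{w_1}\cdots T_{w_n}e\rangle,\qquad T_a=P_aVP_{-a}.\tag{2}$$

DEFINITION 1.1. A process is *$k$-dependent* if its restrictions to any two sets at distance greater than $k$ are independent. It is *finitely dependent* if this holds for some $k$.

The coloring (1) is $k$-dependent [5], and (2) is one-dependent [2]. Below, $\{U_i\}$ always denotes i.i.d. uniform variables on $[0,1]$.

DEFINITION 1.2. $X$ is a *randomized block-factor* of $Y$ if, for some $r$ and some measurable $h$, it has the law of $\{h((Y_{i+j},U_{i+j})_{|j|\le r})\}_{i\in\mathbb Z}$, where $U$ is independent of $Y$. If $Y$ can be taken constant, $X$ is a *block-factor*.

No coloring is a block-factor (see [7]). The first finitely dependent colorings were found in [6]. They are the cases $(k,q)=(1,4)$ and $(2,3)$ of (1) at $t=1$. In [5] the Mallows colorings were expressed as finitary factors of i.i.d. processes with exponentially decaying coding radius.

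These processes matter in distributed computing, because a quantum algorithm with boundedly many rounds has finitely dependent output. In [4] it was proved that one round of one-way quantum communication cannot give a proper 4-coloring with high probability. In [2] the process (2) was used to show that $2s$ colors suffice. The authors of [2] suspected their coloring to be fundamentally different from the one-dependent colorings of [5, 6]. Their Problem 4 asks for a proof or disproof that there is no constant-locality randomized reduction between them in either direction. We disprove this.

THEOREM 1.3. *Let $X$ be the FLS coloring or a Mallows coloring. Then $X$ has the following property.*

(∗) *For every $Q\ge2$ there are $r$ and $h$ such that, for every proper $y\in\{1,\ldots,Q\}^{\mathbb Z}$, the process $\{h((y_{i+j},U_{i+j})_{|j|\le r})\}_{i\in\mathbb Z}$ has exactly the law of $X$.*

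*In particular, the FLS coloring and the Mallows colorings are randomized block-factors of one another, and of the colorings of [6].*

Two other choices of input are of interest. Taking $y=\cdots1212\cdots$ shows that $\{(X_{2i},X_{2i+1})\}_{i\in\mathbb Z}$ is a block-factor, although $X$ is not. Next, by [7] there is a finitary 3-coloring whose coding radius exceeds $r$ with probability at most $1/\operatorname{tower}(cr)$, and this is optimal among all colorings up to the value of $c$. Using it as input improves the exponential tails of [5] to this optimal rate.

Theorem 1.3 will follow from a general criterion, for which we need two more notions.

DEFINITION 1.4. A coloring is *regular* if the following hold.

(R1) Every proper word has positive probability, and there is $c>0$ with $p(uv)\ge c\,p(u)p(v)$ whenever $uv$ is proper.

(R2) For all fixed words $u,v$, uniformly over proper $w$,

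$$\frac{p(uwv)}{p(w)}-\frac{p(uw)}{p(w)}\,\frac{p(wv)}{p(w)}\to0\qquad\text{as }|w|\to\infty.$$

DEFINITION 1.5. A coloring is of *Hilbert–Schmidt type* if there are $m\ge1$, vectors $e,f$ in a real Hilbert space $H$, and Hilbert–Schmidt operators $T_w$, $|w|\ge m$, such that

$$p(w^1\cdots w^j)=\langle e,T_{w^1}\cdots T_{w^j}f\rangle\tag{3}$$

for all $j\ge0$ and all words $w^1,\ldots,w^j$ of length at least $m$.

Hilbert space representations of finitely dependent processes were studied in [10].

In an *$r$-round quantum algorithm*, every site of $\mathbb Z$ holds a finite-dimensional system, and all sites start in the same pure state. In each round all sites apply the same unitary and then exchange a subsystem with each neighbor. At the end all sites perform the same measurement.

THEOREM 1.6. *For a regular finitely dependent $q$-coloring $X$ with $q\ge3$, the following are equivalent.*

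(i) *$X$ is of Hilbert–Schmidt type.*

(ii) *$X$ has property* (∗).

(iii) *For some $r$, the law of $X$ is a weak limit of output laws of $r$-round quantum algorithms.*

The main implication is from (i) to (ii). We will sample $X$ in long blocks, but a periodic input $y$ gives no means of cutting $\mathbb Z$ into such blocks. We therefore use $y$ only to recode $X$ as a process without forbidden words. That process can absorb a little independent noise, and the blocks can be arranged to fail only at the noisy sites.

**2. Proof of Theorem 1.6.** Assume (i), let $X$ be $k$-dependent, and fix $Q$. We may take $m\ge\max(k,Q)$. Call a word *long* if its length is at least $m$, and put $T_\varnothing=I$.

We first reduce the representation. Restrict to the closed span of the vectors $T_{w^1}\cdots T_{w^j}f$. Then take the quotient by the subspace on which all the functionals $\langle e,T_{w^1}\cdots T_{w^j}\,\cdot\,\rangle$ vanish. Both subspaces are invariant, so (3) and the Hilbert–Schmidt property are preserved.

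An operator is now determined by its matrix elements between these vectors and functionals. Hence (3) and $k$-dependence give, for long words,

$$T_uT_v=T_{uv},\qquad T_w=0\ \text{ if $w$ is not proper},\qquad\sum_{|w|=m}T_w=fe^*.\tag{4}$$

Moreover, the families $\{T_vf\}$ and $\{T_u^*e\}$, indexed by long or empty words, both have dense span. For long proper $w$, put

$$\bar T_w=T_w/p(w),\qquad r_w=\bar T_wf,\qquad l_w=\bar T_w^*e,\qquad N_w=\bar T_w-r_wl_w^*.$$

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms.

LEMMA 2.1. *The operators $\bar T_w$ are uniformly bounded. If $A$ and $B$ are Hilbert–Schmidt, then $\|AN_wB\|_1\to0$ as $|w|\to\infty$, uniformly in $w$.*

PROOF. We use an inequality of the kind introduced in [8]. By (R1) there is $c_1>0$ with $p(av)\ge c_1p(v)$ whenever $av$ is proper and $|a|=m$. The operators $T_a$ are compact and the vectors $T_u^*e$ have dense span. So there are a finite set $\mathcal U$ of words and a constant $C$ such that

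$$\|T_a\xi\|\le\frac{c_1}2\|\xi\|+C\sum_{u\in\mathcal U}|\langle e,T_u\xi\rangle|\qquad(|a|=m,\ \xi\in H).$$

For $v$ long and $av$ proper, it follows that

$$\|\bar T_{av}\xi\|\le\frac12\|\bar T_v\xi\|+\frac C{c_1}\sum_{u\in\mathcal U}|\langle e,T_u\bar T_v\xi\rangle|.\tag{5}$$

When $\xi=f$, the terms of the sum are $p(uv)/p(v)\le1$. Induction on the length shows that the $r_w$ are bounded. The same argument for the adjoints shows that the $l_w$ are bounded.

For general $\xi$, each term of the sum is either zero or equal to $|\langle l_{uv},\xi\rangle|\,p(uv)/p(v)$. It is therefore $O(\|\xi\|)$, and another induction with (5) bounds $\|\bar T_w\|$.

Finally, $\langle T_u^*e,N_wT_vf\rangle$ is the expression in (R2). Being bounded, $N_w$ tends to zero weakly. This proves the second claim when $A$ and $B$ have finite rank. The general case follows by approximation, since $\|ANB\|_1\le\|A\|_2\|N\|\|B\|_2$. □

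The next lemma supplies the positions of the blocks. Its point is that the exceptional set is exactly i.i.d.

LEMMA 2.2. *Let $\ell\ge1$ and $N\ge2$. There are random sets $S,M\subset\mathbb Z$, whose indicators jointly form a block-factor, with the following properties.*

(a) *Sites belong to $S$ independently, with probability $\delta=1-(1-1/N)^\ell$.*

(b) *Distinct points of $M$ are at distance greater than $\ell$, and every site outside $S$ is within distance $\ell$ of $M$.*

PROOF. Give each site $i$ an independent uniform label $(a_{i,1},\ldots,a_{i,\ell})\in(\mathbb Z/N\mathbb Z)^\ell$. Let

$$S=\{i:a_{i+d,d}=a_{i,d}\text{ for some }1\le d\le\ell\}.$$

The increments of an i.i.d. uniform sequence in a finite group are again i.i.d. uniform. Apply this for each $d$ along each residue class modulo $d$. All the differences $a_{i+d,d}-a_{i,d}$ are then independent and uniform, which gives (a).

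Two distinct sites outside $S$ at distance at most $\ell$ have different labels. We now use the usual greedy procedure, as in [3]. Go through the $N^\ell$ labels in order. Add to $M$ each site outside $S$ which has the current label and no point of $M$ within distance $\ell$. This rule has bounded range and gives (b). □

*Step* 1: *removing the constraint.* Fix a proper $y\in\{1,\ldots,Q\}^{\mathbb Z}$. All constants below are independent of $y$. For a sequence $x$, let

$$F_j(x)=\{x_i:|i-j|=1,\ y_i<y_j\}.$$

For a color $b$ and a set $F$ of at most two colors, let $\varphi(b,F)=b$ if $b\notin F$. Otherwise let $\varphi(b,F)$ be the least color outside $F$. For any $z\in\{1,\ldots,q\}^{\mathbb Z}$, the equations

$$x_j=\varphi(z_j,F_j(x))\tag{6}$$

have a unique solution, by induction on $y_j$. We call it the *decoding* of $z$. It is proper, and $x_j$ is determined by the equations at sites within distance $Q-1$ of $j$.

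For $a\notin F$, let $\kappa(\cdot\mid a,F)$ be the uniform law on $\{b:\varphi(b,F)=a\}$. Its nonzero values are at least $1/3$. Given $X$, choose the $Z_j$ independently with laws $\kappa(\cdot\mid X_j,F_j(X))$. The decoding of $Z$ is $X$, so it suffices to sample $Z$ by a local rule.

For $0\le\delta<1$, define the signed kernel

$$\kappa_\delta(b\mid a,F)=\frac{\kappa(b\mid a,F)-\delta\mathbf 1_{\{b=1\}}}{1-\delta},$$

whose sum over $b$ is one. It inverts the noise that resets a letter to $1$ with probability $\delta$. Signed inverses of noise are used in a similar way in [9].

*Step* 2: *operators for the recoded process.* Let $\hat H$ be the direct sum of copies of $H$ indexed by the proper words of length two. Take a word $z$ of length $n\ge3m$ placed on an interval, numbered $1,\ldots,n$ for convenience. Define $K_z^\delta$ on $\hat H$ by letting its $(x_0x_1,\,x_nx_{n+1})$ entry be

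$$\sum_x\ \prod_{j=1}^n\kappa_\delta(z_j\mid x_j,F_j(x))\ T_{x_1\cdots x_n}.$$

The sum is over proper words $x_0\cdots x_{n+1}$ with the given ends. By (4) this operator is of trace class. It depends on $y$ only through $y_0,\ldots,y_{n+1}$, and we suppress this dependence.

Define $\hat e,\hat f\in\hat H$ by

$$\hat e_{aa'}=\sum_{|v|=m,\ v_m=a}T_v^*e,\qquad\hat f_{aa'}=\sum_{|u|=m,\ u_1=a'}T_uf.$$

On any interval of length $3m$, (4) gives

$$\sum_{|g|=3m}K_g^\delta=\hat f\hat e^*.\tag{7}$$

If $z=z^1\cdots z^j$ occupies an interval $J$, then (3) gives

$$\langle\hat e,K_{z^1}^\delta\cdots K_{z^j}^\delta\hat f\rangle=\mathbf E\prod_{i\in J}\kappa_\delta(z_i\mid X_i,F_i(X)).\tag{8}$$

Now let $\delta=0$, and write $x_1\cdots x_n=awb$ with $|a|=|b|=m$. Every $x$ contributing to $K_z^0$ satisfies (6) on $\{1,\ldots,n\}$. Since $m\ge Q$, all such $x$ have the same middle word $w$. It is the word obtained by decoding any extension of $z$ to $\mathbb Z$.

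Split the factors $\kappa$ into those with $j\le m+1$, those with $j\ge n-m$, and the rest. The product of the rest is a positive constant $\gamma$. Thus

$$K_z^0=\gamma\,AT_wB,$$

where the entries of $A:H\to\hat H$ and $B:\hat H\to H$ are nonnegative combinations of the $T_a$ and the $T_b$, respectively. These two operators depend on boundedly many letters of $y$, $z$ and $w$. They therefore belong to a finite family of Hilbert–Schmidt operators that does not depend on $n$. With $\pi_z=\gamma p(w)$, $\rho_z=Ar_w$ and $\lambda_z=B^*l_w$, we get

$$K_z^0=\pi_z(\rho_z\lambda_z^*+AN_wB).\tag{9}$$

By Lemma 2.1, the vectors $\rho_z$ and $\lambda_z$ are uniformly bounded.

Let $z,g,z'$ occupy three consecutive intervals, with $|g|=3m$, and let $w,w'$ be the middle words of $z,z'$. Then

$$\langle\lambda_z,K_g^0\rho_{z'}\rangle=\sum_vc_v\,\frac{p(wvw')}{p(w)p(w')}.$$

Here $v$ runs over the words of length $5m$ with $wvw'$ proper, and $c_v$ is a product of $5m+2$ values of $\kappa$. Decoding an extension of $zgz'$ gives a $v$ with $c_v\ge3^{-5m-2}$. By (R1), the sum is bounded below by a positive constant. The same argument applies to $\langle\hat e,\rho_z\rangle$ and $\langle\lambda_z,\hat f\rangle$, which are the corresponding sums of $p(vw)/p(w)$ and $p(wv)/p(w)$ over $|v|=2m$.

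Consequently there is $\varepsilon>0$, independent of the words and their lengths, such that

$$\langle\hat e,\rho_z+\xi\rangle>0,\qquad\langle\lambda_z+\eta,\hat f\rangle>0,\qquad\langle\lambda_z+\eta,K(\rho_{z'}+\xi)\rangle>0\tag{10}$$

whenever $\|\xi\|,\|\eta\|\le\sqrt\varepsilon$ and $\|K-K_g^0\|\le\varepsilon$.

*Step* 3: *choice of parameters.* By Lemma 2.1, choose $\ell\ge8m$ so that $\|AN_wB\|_1\le\varepsilon/2$ in (9) whenever $|z|\ge\ell/2$. Only finitely many operators $K_z^\delta$ arise with $|z|\le4\ell$, and each is continuous in $\delta$ for the trace norm. We may therefore take $N$ in Lemma 2.2 so large that $\|K_g^\delta-K_g^0\|\le\varepsilon$ for $|g|=3m$, and

$$K_z^\delta=\pi_z(\rho_z\lambda_z^*+D_z),\qquad\|D_z\|_1\le\varepsilon\qquad(\ell/2\le|z|\le4\ell).$$

Take a singular value decomposition $D_z=\sum_jd_j\xi_j\eta_j^*$ and put $d=\sum_jd_j$. Choose $j$ with probability $d_j/d$, and independently a uniform sign. Let $\nu_z$ be the law of

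$$(R,\Lambda)=(\rho_z,\lambda_z)\pm\sqrt d\,(\xi_j,\eta_j),$$

with the last term omitted if $d=0$. The terms linear in the sign average to zero, so

$$K_z^\delta=\pi_z\sum_{R,\Lambda}\nu_z(R,\Lambda)\,R\Lambda^*.\tag{11}$$

We fix one such $\nu_z$ for each pair consisting of $z$ and the relevant word of $y$.

*Step* 4: *the rule.* Take $S$ and $M$ from Lemma 2.2. We assign an interval, called a *block*, to each point of $M$.

If two consecutive points of $M$ are at distance at most $3\ell$, place a *gap* of $3m$ sites midway between them, rounding to the left. Their blocks extend up to this gap. If a point of $M$ has no other within distance $3\ell$ on one side, its block extends for $\ell$ sites on that side.

All blocks have lengths between $\ell/2$ and $4\ell$. The blocks and gaps together cover $\mathbb Z\setminus S$. They form chains of alternating blocks and gaps, and distinct chains are at distance greater than $\ell\ge k+2$.

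Using fresh randomness, each block independently chooses a triple $(z,R,\Lambda)$ with probability

$$\pi_z\,\nu_z(R,\Lambda)\,\langle\hat e,R\rangle\langle\Lambda,\hat f\rangle.\tag{12}$$

These numbers are nonnegative by (10), and they sum to one by (11) and (8). Next, each gap reads $\Lambda$ from the block on its left and $R'$ from the block on its right. It chooses a word $g$ with probability

$$\frac{\langle\Lambda,K_g^\delta R'\rangle}{\langle\Lambda,\hat f\rangle\langle\hat e,R'\rangle}.\tag{13}$$

This is a probability distribution by (10) and (7). Let $Z'$ denote the letters placed on the blocks and gaps.

Condition on $(S,M)$ and multiply (12) and (13) along consecutive blocks and gaps. The denominators cancel. Summing over the vectors with (11), we find that the words $z^1,g^1,z^2,\ldots,z^j$ appear with probability

$$\langle\hat e,K_{z^1}^\delta K_{g^1}^\delta K_{z^2}^\delta\cdots K_{z^j}^\delta\hat f\rangle.$$

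Distinct chains are conditionally independent. By $k$-dependence, the expectation in (8) also factors over sets at distance greater than $k+2$. Summing out unwanted letters, we obtain for every finite $J\subset\mathbb Z\setminus S$,

$$\mathbf P[Z'_J=z_J\mid S,M]=\mathbf E\prod_{i\in J}\kappa_\delta(z_i\mid X_i,F_i(X)).$$

Put $Z_i''=1$ for $i\in S$ and $Z_i''=Z_i'$ otherwise. Since $S$ is i.i.d., for every finite $J\subset\mathbb Z$,

$$\mathbf P[Z_J''=z_J]=\mathbf E\prod_{i\in J}\Bigl(\delta\mathbf 1_{\{z_i=1\}}+(1-\delta)\kappa_\delta(z_i\mid X_i,F_i(X))\Bigr)=\mathbf P[Z_J=z_J].$$

Hence the decoding of $Z''$ has the law of $X$. Every step has bounded range and commutes with translations of $(y,U)$. This proves (ii).

Assume now (ii). By [2], Result 1, for every $\varepsilon>0$ there is a one-round quantum algorithm with $2\cdot10^4$ output colors in which each edge is monochromatic with probability at most $\varepsilon$. Follow it by the rule $h$.

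On a fixed window, the result has exactly the law of $X$, conditionally on any input that is proper on the $r$-neighborhood of the window. The input is proper there with probability tending to one as $\varepsilon\to0$. Also, $h$ can be approximated in probability by rules that read finitely many binary digits of each $U_i$. This proves (iii).

Finally, assume (iii). Consider first a single $r$-round algorithm, and cut $\mathbb Z$ at edges spaced at least $2r$ apart. The operations in the backward light cone of the exchanges across a cut involve only $r$ sites on each side. They may be performed before all other operations, and they prepare a state with Schmidt decomposition $\psi=\sum_i\sqrt{\mu_i}\,|i\rangle|i\rangle$. No remaining operation crosses a cut.

The output on an interval between two cuts is therefore the outcome of a measurement $\{E_w\}$, with $0\le E_w\le I$, on the adjacent halves of two copies of $\psi$. Define (compare the vectorization in [2, 4])

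$$e=f=\sum_i\sqrt{\mu_i}\,|ii\rangle,\qquad\langle ij|T_w|i'j'\rangle=(\mu_i\mu_j\mu_{i'}\mu_{j'})^{1/4}\langle ii'|E_w|jj'\rangle.$$

Expanding the copies of $\psi$ gives (3) with $m=2r$. By the arithmetic–geometric mean inequality,

$$\|T_w\|_2^2\le\sum_{i,i',j,j'}\frac{\mu_i\mu_{i'}+\mu_j\mu_{j'}}2\,|\langle ii'|E_w|jj'\rangle|^2=\sum_{i,i'}\mu_i\mu_{i'}\langle ii'|E_w^2|ii'\rangle\le1.$$

Now take a sequence of algorithms whose output laws converge to that of $X$, and form the ultraproduct of these Hilbert spaces. Identity (3) passes to the limit. So does the bound $\|T_w\|_2\le1$, because a finite orthonormal family in the ultraproduct is represented by orthonormal families. Regarding the space as a real one gives (i). □

**3. Proof of Theorem 1.3.** By Theorem 1.6, it is enough to show that $X$ is regular and of Hilbert–Schmidt type. For (R2) it suffices to prove that

$$\frac{p(uwv)\,p(w)}{p(uw)\,p(wv)}\to1\qquad\text{as }|w|\to\infty\text{ with $uwv$ proper},\tag{14}$$

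since both terms in (R2) vanish when $w$ is proper and $uwv$ is not.

*Case* 1. Let $X$ be a Mallows coloring. Give the positions of a word *levels* $\tau_1,\ldots,\tau_n\in\{0,1,\ldots\}$. Let them arrive in order of level, breaking ties from left to right. Positions $i<j$ are neighbors at some stage exactly when

$$\tau_l\ge\tau_i\quad\text{and}\quad\tau_l>\tau_j\qquad\text{for all }i<l<j.\tag{15}$$

Call $\tau$ *good* for $w$ if $w_i\ne w_j$ for all such pairs. Put $|\tau|=\sum_i\tau_i$ and $W(w)=\sum_{\tau\text{ good}}t^{|\tau|}$.

Under the law proportional to $t^{\operatorname{inv}(\sigma)}$, the first arrival is at $j$ with probability $t^{j-1}/[n]$. Given this, the orders on the two sides of $j$ are independent, with laws of the same kind. Both statements also hold for i.i.d. levels with law $(1-t)t^h$. This recursion determines the law of the set of pairs that are ever neighbors, a form of the hook formulas in [1]. The numerator of (1) therefore equals $[n]!\,(1-t)^nW(w)$.

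The relation between $q$, $k$ and $t$ gives $q[j]-[2][j-1]=q[j+k]/[k+1]$. Hence

$$p(w)=\theta^n\zeta(n)W(w),\qquad\theta=\frac{(1-t)[k+1]}q,\qquad\zeta(n)=\prod_{i=1}^k\frac{1-t^i}{1-t^{n+i}}.\tag{16}$$

Expanding the geometric series gives $\zeta(n)=\sum_{j\ge0}c_jt^{jn}$, with $c_j\ge0$, $c_0>0$ and $\sum_jc_j=1$.

We first construct the operators. Read a word with levels from left to right. Call a position a *record* if no position read after it has a smaller level. The *state* $\chi$ lists, for each level, the colors of the records at that level in order, keeping only the last occurrence of each color. Let $D$ be the finite number of possible lists, and let $|\chi|$ be the sum of the levels whose lists are nonempty.

By (15), a new letter of level $h$ is allowed exactly when it differs from all colors listed above level $h$ and from the last color listed at levels at most $h$. It erases the lists above level $h$ and is appended at level $h$.

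For a word $w$ with levels $\tau$, define a matrix $T_{w,\tau}$ indexed by states. Its $(\chi,\chi')$ entry is $t^{|\tau|+(|\chi|-|\chi'|)/2}$ if reading $(w,\tau)$ from $\chi$ is allowed and leads to $\chi'$, and is zero otherwise. Let $e$ be the unit vector at the empty state, and let $f(\chi)=t^{|\chi|/2}$. Then

$$\|f\|^2\le C_0:=\prod_{h\ge0}(1+Dt^h)<\infty.$$

With $T_w=\sum_\tau T_{w,\tau}$, the weights telescope, so (3) holds with $W$ in place of $p$.

Let $h_0=\min_i\tau_i$, and let $\chi^+$ be the part of $\chi$ at levels at least $h_0$. The lists below $h_0$ are unchanged by reading $(w,\tau)$. Every other nonempty level of $\chi'$ is one of the $\tau_i$. Thus row $\chi$ has at most one nonzero entry, which is at most $t^{(|\tau|+|\chi^+|)/2}$. Since $h_0\le|\tau|/n$,

$$\|T_{w,\tau}\|_2^2\le C_0D^{h_0}t^{|\tau|}\le C_0(tD^{1/n})^{|\tau|}.$$

So $T_w$ is Hilbert–Schmidt as soon as $tD^{1/n}<1$. Tensor $T_w$ with $\theta^n\operatorname{diag}(t^{jn})_{j\ge0}$, and tensor $e$ and $f$ with $(\sqrt{c_j})_{j\ge0}$. By (16), $X$ is of Hilbert–Schmidt type.

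We turn to regularity. Since $\zeta(n)$ decreases to $c_0>0$, it suffices to prove (R1) and (14) for $W$. Take a proper word and add two new, distinct colors at positions $0$ and $n+1$.

Let $\Omega(i,j)$ be the total weight $t^{|\tau|}$ of the good assignments on $\{i,\ldots,j\}$ with $\tau_i=\tau_j=0$. Let $\omega(i,j)$ be the weight of those whose interior levels are all positive. Then $W(w)=\Omega(0,n+1)$.

No pair in (15) straddles a position of level zero, so the weights factor at such positions. In particular $\Omega(i,l)\Omega(l,j)\le\Omega(i,j)$. Since $\Omega(i,i+1)=1$, the function $\Omega$ is at least one and increases with the interval. Lowering positive interior levels by one creates no new pair in (15). Therefore

$$\omega(i,j)\le t^{j-i-1}\Omega(i,j),\qquad\text{and trivially}\quad\omega(i,j)\le(1-t)^{-(j-i-1)}.$$

Fix $i<a<j$. The assignments having consecutive zeros at $i'<a<j'$ have weight $\Omega(i,i')\omega(i',j')\Omega(j',j)$. This is at most both

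$$t^{j'-i'-1}\Omega(i,j)\qquad\text{and}\qquad(1-t)^{-(j'-i'-1)}\Omega(i,a)\Omega(a,j).$$

For a large constant $d$, the first bound shows that the pairs with $j'-i'>d$ contribute at most $\frac12\Omega(i,j)$. Using the second bound for the others gives

$$\Omega(i,j)\le C\,\Omega(i,a)\Omega(a,j).\tag{17}$$

For proper $uv$, it follows that

$$W(uv)\ge\Omega(0,|u|)\,\Omega(|u|+1,|uv|+1)\ge C^{-2}W(u)W(v),$$

which is (R1).

Under the normalized weights, the zeros form a Markov chain moving to the right end $j$. Its transition probabilities are

$$\omega(i,l)\Omega(l,j)/\Omega(i,j)\le t^{l-i-1},$$

and they depend only on the letters from $i$ onward. By (17), the chain visits any given later position with probability at least $1/C$. Its overshoot past that position has uniformly exponential tails.

The chains for $uwv$ and $wv$ have the same transitions once they enter $w$. Couple them by repeatedly running the trailing chain until it reaches or passes the other. Each attempt succeeds with probability at least $1/C$. So they meet before the last position $a$ of $w$ with probability tending to one as $|w|\to\infty$.

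Their probabilities of visiting $a$ are at least $1/C$, and so the ratio of these probabilities tends to one. This ratio equals

$$\frac{\Omega_{uw}}{\Omega_w}\cdot\frac{W(wv)}{W(uwv)},$$

where $\Omega_{uw}$ and $\Omega_w$ are the weights from the left ends to $a$. These do not depend on $v$. Dividing by the same expression with $v$ empty gives (14).

*Case* 2. Let $X$ be the FLS coloring. That $V$ is close to $\frac2see^*$ is a key point of [2]. We derive the explicit bound that we need.

Identify the Hilbert–Schmidt operators with $\ell^2(G\times G)$, and put $\mathcal A=I-\frac2s\sum_aP_a\otimes P_{-a}$. Then $V=\frac2s\sum_{n\ge0}\mathcal A^n(ee^*)$. Expanding the projections gives

$$\mathcal A=\frac34I-\frac1{4s}\sum_\beta(-1)^{\beta_3+\beta_4}\sum_{j=1}^sL_j^{\beta_1}L_j'^{\,\beta_2}\otimes L_j^{\beta_3}L_j'^{\,\beta_4},$$

where $\beta$ runs over the seven nonzero vectors of even weight in $\{0,1\}^4$.

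For each $\beta$, the inner sum consists of $s$ involutions of $G\times G$. They have common fixed points only for the three vectors with $\beta_1=\beta_2$ and $\beta_3=\beta_4$, and these carry the sign $+$.

On any other orbit, consider the word length in a coordinate that is moved. At each point at most one $j$ decreases it, and at most two preserve it. The decreasing part of the sum has norm at most $\sqrt s$, and the increasing part is its adjoint. The remaining part has norm at most $2$.

So each inner sum is $s\Pi_\beta+B_\beta$, where $\Pi_\beta$ projects onto the common fixed points and $\|B_\beta\|\le2\sqrt s+2$. It follows that

$$\|\mathcal A\|\le\frac34+\frac{7(2\sqrt s+2)}{4s}<0.79.$$

Also $\mathcal A(ee^*)=\frac1s\sum_jg_jg_j^*$, where we identify group elements with unit vectors. This has norm $0.01$. Thus

$$V=\frac2s(ee^*+\Gamma),\qquad\|\Gamma\|_2\le\frac{0.01}{0.21}<\frac1{20}.$$

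In particular, (2) is of Hilbert–Schmidt type with $m=1$.

For proper $w$, rewrite (2) as

$$p(w)=(2/s)^n\langle e,M_0(ee^*+\Gamma)M_1\cdots(ee^*+\Gamma)M_ne\rangle,$$

where $M_0=P_{w_1}$, $M_i=P_{-w_i}P_{w_{i+1}}$ for $0<i<n$, and $M_n=P_{-w_n}$. Each of these has the form $M=P_aP_b$ with $a\ne-b$.

Put $\mu=\langle e,Me\rangle$. If $a=b$, then $\mu=\frac12$ and $\|Me\|^2=\frac12$. Otherwise $Me=\frac18(1\pm g_i)(1\pm g_j)(1\pm g_i)$ with $i\ne j$ and equal outer signs. Then $\mu=\frac14$ and $\|Me\|^2=\frac3{16}$. In both cases

$$\|Me\|,\ \|M^*e\|\le\sqrt3\,\mu,\qquad\|M\|\le4\mu.$$

For $\|\xi\|\le\frac15$, define

$$\alpha_M(\xi)=\langle e,M(e+\xi)\rangle\in[0.65\mu,\,1.35\mu],\qquad\Phi_M(\xi)=\frac{\Gamma M(e+\xi)}{\alpha_M(\xi)}.$$

Then $\|\Phi_M(\xi)\|\le\frac1{20}(\sqrt3+\frac45)/0.65<\frac15$. Furthermore,

$$\Phi_M(\xi)-\Phi_M(\xi')=\frac{\Gamma M(\xi-\xi')-\langle M^*e,\xi-\xi'\rangle\Phi_M(\xi')}{\alpha_M(\xi)}.$$

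So $\Phi_M$ maps the ball into itself with Lipschitz constant at most $(\frac15+\frac{\sqrt3}5)/0.65<0.85$. With $\xi_n=0$ and $\xi_{i-1}=\Phi_{M_i}(\xi_i)$, we obtain

$$p(w)=(2/s)^n\prod_{i=0}^n\alpha_{M_i}(\xi_i).\tag{18}$$

All the factors $\alpha$ lie in $[0.16,1]$. Extending $w$ to the left leaves the factors with $i\ge1$ unchanged. Extending it to the right changes the logarithm of the $i$th factor by $O(0.85^{\,n-i})$.

Hence $\log\bigl(p(uv)/(p(u)p(v))\bigr)$ is uniformly bounded for proper $uv$, which is (R1). Likewise, the logarithms of $p(uwv)/p(wv)$ and $p(uw)/p(w)$ differ by $O(0.85^{|w|})$, which is (14). □

Among the one-dependent colorings of [5, 6], only the 4-coloring is not covered as an output. It gives an alternating word of length $n$ the probability $1/(2(n+1)!)$, so it violates (R1). Theorem 1.3 turns it into the FLS coloring, but we have not decided whether there is a reduction in the opposite direction.
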